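\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Rigidity of tautological bundles]{An Elementary Proof of the Rigidity of HYM Connections on Tautological Bundles in Dimension Three}
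\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C07, 14E16, 14M25}

\begin{abstract}
Let $G\subset\SL(3,\C)$ be a finite group for which $\C^3\!/G$ has an isolated singularity. Degeratu and Walpuski proved that the tautological bundle on a moduli space of stable $G$-constellations carries an infinitesimally rigid Hermitian--Yang--Mills connection. We give a short proof which uses neither the derived category McKay correspondence nor a compactification. Rigidity is reduced to the fact that a monomial homomorphism between two tautological line bundles has connected polar divisor. This fact follows from the definition of stability by a winding number argument in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\SL(3,\C)$ be a finite group whose action on $\C^3\setminus\{0\}$ is free. A generic rational stability parameter $\theta$ determines a crepant resolution $\pi\colon M_\theta\to\C^3\!/G$, the moduli space of $\theta$-stable $G$-constellations, together with tautological line bundles $\cR_\rho$ for $\rho\in\Irr(G)$. For subgroups of $\SL(2,\C)$, Kronheimer and Nakajima~\cite{KN} found infinitesimally rigid Hermitian--Yang--Mills (HYM) connections on the corresponding bundles, with respect to asymptotically locally Euclidean (ALE) hyperk\"ahler metrics. The purpose of this paper is to give an elementary proof of the three-dimensional counterpart.

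\begin{Theorem}[Degeratu and Walpuski {\cite[Theorem~1.1]{DW}}]\label{thm:main}
For $G$ and $\theta$ as above:
\begin{enumerate}
\item There is a Ricci-flat ALE K\"ahler metric on $M_\theta$. It can be chosen in any K\"ahler class.
\item With respect to this metric, every $\cR_\rho$ has an asymptotically flat HYM connection which induces its holomorphic structure.
\item The sum $A$ of these connections on $\cR=\bigoplus_\rho\cR_\rho$ is infinitesimally rigid, that is,
\[
\cH^1_A:=\bigl\{a\in\Omega^{0,1}(M_\theta,\End\cR) : \delbar_Aa=\delbar_A^*a=0 \text{ and } |a|\to0 \text{ at infinity}\bigr\}=0.
\]
\end{enumerate}
\end{Theorem}

The substance of the theorem lies in (3). In~\cite{DW} a refined Kato inequality is used to embed $\cH^1_A$ into a cohomology group of an orbifold compactification of $M_\theta$. This group is then computed by means of GAGA for stacks, local cohomology, and the derived equivalence of Bridgeland, King and Reid~\cite{BKR} and Craw and Ishii~\cite{CI}. Ishii and Ueda~\cite{IU15,IU16} have a second proof of that equivalence, based on the special McKay correspondence and wall-crossing.

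We need none of these tools. Since $G$ is abelian, $M_\theta$ is toric. We show directly from stability that every monomial section of $\cR_\rho^*\otimes\cR_\sigma$ has connected polar divisor (Proposition~\ref{prop:connected}). A comparison of Laurent coefficients then provides each $a\in\cH^1_A$ with a $\delbar$-primitive. This primitive can be arranged to decay, and integration by parts gives $a=0$.

Apart from textbook material, we quote three things: that $G$ is cyclic, that $M_\theta$ is a crepant resolution, and, for (1) and (2), Joyce's existence results on ALE manifolds. These are also inputs to~\cite{DW}. No result about the cohomology of the tautological bundles is assumed, and the K\"ahler quotient description of $M_\theta$ is not used.

\begin{Remark}
Several ingredients are borrowed. The orders of vanishing $\nu_v$ in Section~\ref{sec:moduli} appear in Logvinenko's work on families of $G$-constellations~\cite{Log} and, in terms of perfect matchings, in the theory of dimer models~\cite{IU08,BCQ}. The link between connectedness and the vanishing of $H^1$ is Demazure's, see~\cite[Theorem~9.1.3]{CLS}. Through it, the \emph{statement} of Proposition~\ref{prop:connected} is also a consequence of the derived equivalence. What appears to be new is the direct proof. Its use of monotone paths and planarity was suggested by proofs of Tutte's embedding theorem~\cite{Tut}. The correction of the primitive at infinity follows Ehrenpreis' proof of Hartogs' theorem~\cite{Ehr}.
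\end{Remark}

Section~\ref{sec:moduli} describes $M_\theta$ and its tautological bundles in toric terms. Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:existence}. Section~\ref{sec:rigid} deduces part (3) from Proposition~\ref{prop:connected}, which is proved in Section~\ref{sec:connected}.

\section{Toric geometry of the moduli spaces of $G$-constellations}\label{sec:moduli}

A finite subgroup of $\SL(3,\C)$ acting freely on $\C^3\setminus\{0\}$ is cyclic~\cite{KuNi}, so we may take $G$ to be diagonal. For $u\in\Z^3$ write $z^u=z_1^{u_1}z_2^{u_2}z_3^{u_3}$. A function has \emph{weight} $u$ if it transforms under $G$ in the same way as $z^u$. Let $\Gamma\subset\Z^3$ be the lattice of exponents of invariant monomials. Then $\Irr(G)=\Z^3/\Gamma$ and, because $G\subset\SL(3,\C)$,
\[
\one:=e_1+e_2+e_3\in\Gamma .
\]
For such a group the definitions of~\cite{CI} read as follows.

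\begin{Definition}
A \emph{$G$-constellation} consists of complex lines $F_u$, $u\in\Z^3/\Gamma$, and linear maps $B_{u,i}\colon F_u\to F_{u+e_i}$, $i=1,2,3$, such that the three resulting endomorphisms of $\bigoplus_uF_u$ commute. A subset $S\subset\Irr(G)$ is \emph{closed} for this constellation if $B_{u,i}=0$ whenever $u\in S$ and $u+e_i\notin S$.

A \emph{rational stability parameter} is a map $\theta\colon\Irr(G)\to\Q$ whose values add up to zero. Set $\theta(S):=\sum_{u\in S}\theta(u)$. The parameter is \emph{generic} if $\theta(S)\neq0$ for all non-empty proper subsets $S$. A constellation is \emph{$\theta$-stable} if $\theta(S)>0$ for all non-empty proper closed subsets $S$.
\end{Definition}

\begin{Theorem}[{\cite{BKR}, \cite[Section~2]{CI}}]\label{thm:moduli}
For generic $\theta$ the $\theta$-stable $G$-constellations have a fine moduli space $M_\theta$, and taking supports defines a projective crepant resolution $\pi\colon M_\theta\to\C^3\!/G$.
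\end{Theorem}

For abelian $G$ this has a direct proof by toric charts, independent of derived categories~\cite[Sections~4--6]{IU08}.

Fix a generic $\theta$ and set $M:=M_\theta$, $E:=\pi^{-1}(0)$ and $r:=|z|\circ\pi$. The universal constellation consists of the tautological line bundles $\cR_u$, normalised by $\cR_0=\cO$, and holomorphic maps $B_{u,i}\colon\cR_u\to\cR_{u+e_i}$. Over $M\setminus E=(\C^3\setminus\{0\})/G$ it is the family of rings of functions on the free orbits. There, sections of $\cR_u$ are functions of weight $u$, and $B_{u,i}$ is multiplication by $z_i$. The absolute value defines a flat Hermitian metric $h_0$ on $\cR_u|_{M\setminus E}$.

Rescaling the maps $B_{u,i}$ by $t_i\in\C^*$ makes $M$ a smooth toric variety with open orbit $T=(\C^*)^3/G$. As $\pi$ is crepant, the fan is the cone over a triangulation of
\[
\Sigma:=\{v\in\R^3_{\geq0} : v_1+v_2+v_3=1\}.
\]
A vertex $v$ corresponds to a prime divisor $D_v$, along which $z^m$, $m\in\Gamma$, has order $\langle v,m\rangle$. A triangle corresponds to a chart $\C^3\subset M$ whose coordinate planes are the divisors of its three vertices. These charts cover $M$. Since $\pi$ is an isomorphism away from $E$, the sides of $\Sigma$ are not subdivided. Thus \emph{the three corners of $\Sigma$ are pairwise adjacent, and all other vertices are interior}.

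For a vertex $v$ and $u\in\Z^3$, let $\nu_v(u)$ be the order along $D_v$ of $z^u$, regarded as a meromorphic section of $\cR_u$. Extend $v\mapsto\nu_v(u)$ to $\Sigma$ so that it is affine on each triangle. Then
\begin{equation}\label{eq:periodic}
\nu_v(u+m)=\nu_v(u)+\langle v,m\rangle\qquad\text{for } m\in\Gamma .
\end{equation}
For each $v\in\Sigma$ choose a triangle containing $v$, and let $p_v\in M$ be the origin of its chart. We have
\begin{equation}\label{eq:arrow}
\nu_v(u+e_i)\geq\nu_v(u),\qquad\text{and } B_{u,i}(p_v)=0 \text{ if the inequality is strict.}
\end{equation}
Indeed, at a vertex the difference of the two sides is the order of the holomorphic map $B_{u,i}$ along the corresponding divisor. If the difference is positive at $v$, then it is positive at a vertex of the chosen triangle, and the divisor of that vertex contains $p_v$.

\section{Existence of the Ricci-flat metric and the HYM connections}\label{sec:existence}

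Let $g_0$ be the Euclidean metric on $M\setminus E$. A metric $g$ on $M$ is \emph{ALE of order} $\tau>0$ if $\nabla^k(g-g_0)=O(r^{-\tau-k})$ for all $k\geq0$. A connection is \emph{asymptotically flat of order} $\tau$ if near infinity its difference from a flat connection obeys the same bounds. The Chern connection of a Hermitian metric $h$ is \emph{HYM} if $\Lambda F_h=0$. We write $\Delta=d^*d$, and we fix a smooth function $\chi$ of $r$ with $\chi=0$ for $r\leq1$ and $\chi=1$ for $r\geq2$.

\begin{Theorem}[Joyce {\cite[Theorems~8.2.3 and~8.3.5]{Joy}}]\label{thm:joyce}
Let $g$ be a K\"ahler metric on the crepant resolution $M$ which is ALE of order $6$.
\begin{enumerate}
\item The K\"ahler class of $g$ contains a Ricci-flat K\"ahler metric which is ALE of order $6$.
\item Every compactly supported smooth function on $M$ equals $\Delta f$ for some smooth $f$ with $\nabla^kf=O(r^{-4-k})$ for all $k\geq0$.
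\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
Let $\omega$ be any K\"ahler form on the quasi-projective manifold $M$. The groups $H^2(\C^3\setminus\{0\},\R)$ and $H^1(\C^3\setminus\{0\},\cO)$ vanish. Hence, after averaging over $G$, we have $\omega=i\del\delbar\psi$ on $M\setminus E$. Let $\eta$ be a smooth convex function which is constant near $0$ and is the identity on $[1,\infty)$. For a large constant $c$ the form
\[
\omega+i\del\delbar\bigl(c\,\eta(r^2)-\chi\psi\bigr)
\]
is K\"ahler, and it equals $c\,i\del\delbar r^2$ for $r\geq2$. The dilations of $\C^3$ lift to $M$ and are isotopic to the identity. Pulling back by one of them gives a K\"ahler metric in the class $[\omega]$ which equals $g_0$ near infinity. Theorem~\ref{thm:joyce}(1) now yields (1).

Choose a Hermitian metric $h_1$ on $\cR_u$ which equals $h_0$ near infinity. For $h=e^fh_1$ we have $i\Lambda F_h=i\Lambda F_{h_1}+\frac12\Delta f$, and $\Lambda F_{h_1}$ has compact support. By Theorem~\ref{thm:joyce}(2) there is a real $f$ with $\Lambda F_h=0$ and $\nabla^kf=O(r^{-4-k})$. Near infinity the Chern connections of $h$ and $h_0$ differ by $\del f$. So that of $h$ is asymptotically flat of order $5$, which proves~(2).
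\end{proof}

\section{Rigidity of the HYM connections}\label{sec:rigid}

Fix $u,u'\in\Z^3$ and set $L:=\cR_u^*\otimes\cR_{u'}$. Over $M\setminus E$, sections of $L$ are functions of weight $u'-u$, and we again write $h_0$ for the flat metric. The bundle $\End\cR$ is an orthogonal holomorphic sum of such line bundles. Therefore Theorem~\ref{thm:main}(3) is a special case of the next lemma, with $\tau=4$.

\begin{Lemma}\label{lem:vanishing}
Let $g$ be a K\"ahler metric on $M$ which is ALE of order $\tau>0$. Let $h$ be a Hermitian metric on $L$ which is uniformly equivalent to $h_0$ near infinity and satisfies $F_h=O(r^{-2-\tau})$. If $a\in\Omega^{0,1}(M,L)$ satisfies $\delbar a=\delbar^*a=0$ and tends to zero at infinity, then $a=0$.
\end{Lemma}

The monomials $z^m$ with $m\in u'-u+\Gamma$ are meromorphic sections of $L$, without zeros or poles on $T$. Stability enters through the following property of these sections, whose proof is deferred to Section~\ref{sec:connected}.

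\begin{Proposition}\label{prop:connected}
For each $m\in u'-u+\Gamma$, the vertices $v$ such that the section $z^m$ of $L$ has a pole along $D_v$ span a connected (possibly empty) subgraph of the triangulation of $\Sigma$.
\end{Proposition}

We prepare the proof of Lemma~\ref{lem:vanishing} with one holomorphic statement and one decay estimate.

\begin{Proposition}\label{prop:exact}
\leavevmode
\begin{enumerate}
\item Every $\delbar$-closed $a\in\Omega^{0,1}(M,L)$ is $\delbar$-exact.
\item Every entire function on $\C^3$ of weight $u'-u$ defines a holomorphic section of $L$ on all of~$M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A holomorphic section of $L$ over $T$ is a Laurent series $\sum_mc_mz^m$, with $m\in u'-u+\Gamma$, which converges absolutely and locally uniformly. In a toric chart one of the $z^m$ is a frame of $L$, and the others are its multiples by the Laurent monomials in the coordinates. Hence, if the section extends holomorphically across the open orbit in $D_v$, then no monomial occurring in it has a pole along $D_v$. Conversely, if no monomial occurring in it has a pole in a given chart, then it extends to that chart. This proves (2), because for $m\in\Z^3_{\geq0}$ the section $z^m$ is a composition of the holomorphic maps $B$.

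For (1), let $U_1,\dots,U_n$ be the toric charts. Since $U_j\cong\C^3$, we can solve $\delbar s_j=a$ on $U_j$. On $T$ we expand
\[
s_j-s_1=\sum_mc_{j,m}z^m .
\]
Suppose that $z^m$ has a pole along $D_v$ and that $v$ is a vertex of the triangles of both $U_j$ and $U_k$. Then $c_{j,m}=c_{k,m}$, because $s_j-s_k$ is holomorphic on $U_j\cap U_k$. Every edge lies in a triangle, so by Proposition~\ref{prop:connected} the coefficient $c_{j,m}$ has the same value $c_m$ for \emph{all} charts $U_j$ in which $z^m$ has a pole. If $z^m$ has no pole, put $c_m:=0$.

As $|c_m|\leq\sum_j|c_{j,m}|$, the series in $s:=s_1+\sum_mc_mz^m$ converges on $T$. The difference $s-s_j=\sum_m(c_m-c_{j,m})z^m$ contains no monomial with a pole in $U_j$, so it extends holomorphically to $U_j$. Thus $s$ extends smoothly to $M$, and $\delbar s=a$.
\end{proof}

\begin{Proposition}\label{prop:decay}
In the situation of Lemma~\ref{lem:vanishing}, $a=O(r^{-7/2})$.
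\end{Proposition}

\begin{proof}
The curvatures of $g$ and $h$ are $O(r^{-2-\tau})$. So the Weitzenb\"ock formula and the ordinary Kato inequality give
\[
\Delta|a|\leq cr^{-2-\tau}|a|\qquad\text{wherever $a\neq0$ and $r\geq1$.}
\]
In real dimension six, $\Delta r^{-\beta}=\bigl(\beta(4-\beta)+o(1)\bigr)r^{-2-\beta}$. Fix $0<\delta<\min\{\tau,4\}$. Then there is an $r_0\geq1$ such that both $q=r^{-7/2}$ and $q=1+r^{-\delta}$ satisfy $\Delta q>cr^{-2-\tau}q$ for $r\geq r_0$. Choose $c'>0$ with $|a|\leq c'r^{-7/2}$ on $\{r=r_0\}$, and for $\varepsilon>0$ set
\[
q:=c'r^{-7/2}+\varepsilon(1+r^{-\delta}).
\]
The ratio $|a|/q$ is at most $1$ on $\{r=r_0\}$ and tends to zero at infinity. If its supremum $\lambda$ over $\{r\geq r_0\}$ exceeded $1$, it would be attained at an interior point. At that point
\[
0\leq\Delta(|a|-\lambda q)<cr^{-2-\tau}(|a|-\lambda q)=0,
\]
which is absurd. Hence $|a|\leq q$ for $r\geq r_0$. Now let $\varepsilon\to0$.
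\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vanishing}]
By Proposition~\ref{prop:exact}(1), $a=\delbar s$. Regard $\chi s$ as a smooth function on $\C^3$ of weight $u'-u$. The form $\alpha:=\delbar(\chi s)$ is $\delbar$-closed, and it is $O(r^{-7/2})$ by Proposition~\ref{prop:decay}. Let $N$, a constant multiple of $|z|^{-4}$, be the fundamental solution of the Euclidean operator $\delbar\delbar^*+\delbar^*\delbar$, and set $b:=\delbar^*(N*\alpha)$ on $\C^3$. Since $\delbar(N*\alpha)=N*\delbar\alpha=0$, we have $\delbar b=\alpha$. Moreover, $b$ has weight $u'-u$, and
\[
|b(z)|\leq\mathrm{const}\cdot\int_{\C^3}|z-y|^{-5}(1+|y|)^{-7/2}\,dy=O(r^{-5/2}).
\]
The function $\chi s-b$ is entire. By Proposition~\ref{prop:exact}(2) it defines a holomorphic section of $L$ over $M$, which we subtract from $s$. We still have $\delbar s=a$, but now $s=b=O(r^{-5/2})$ near infinity. Integration by parts gives
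\[
\int_{\{r\leq t\}}|a|^2=\int_{\{r\leq t\}}\langle\delbar^*a,s\rangle+O\bigl(t^5\cdot t^{-7/2}\cdot t^{-5/2}\bigr)=O(t^{-1}).
\]
Letting $t\to\infty$ shows that $a=0$.
\end{proof}

\begin{Remark}
The uniform equivalence of $h$ and $h_0$ can be dropped from Lemma~\ref{lem:vanishing}. Thus the lemma also covers the connections as they are constructed in~\cite[Section~4]{DW}. To see this, assume $\tau<4$ and write $h=e^fh_0$ on $M\setminus E$. On $\C^3$ we have $\del\delbar(\chi f)=O(r^{-2-\tau})$, so the Newton potential $f'$ of $\Delta(\chi f)$ is bounded. The form $\del\delbar(\chi f-f')$ has harmonic coefficients. Averaging it against radial bump functions of growing radius shows that it vanishes. Hence $\chi f-f'=2\operatorname{Re}\psi$ for an invariant entire function $\psi$. The automorphism $e^\psi$ of $L$ identifies $h$ with a metric equal to $e^{f'}h_0$ near infinity.
\end{Remark}

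\section{The proof of Proposition~\ref{prop:connected}}\label{sec:connected}

Let $P:=\one^\perp\subset\R^3$. Under orthogonal projection to $P$, the points $x\in\Z^3$ and the segments $[x,x+e_i]$ become the vertices and edges of the tiling of $P$ by equilateral triangles. We call these vertices \emph{lattice points}, and use the same letter for an element of $\Z^3$ and its projection.

For $v,w\in\Sigma$ consider the function
\[
\phi_{v,w}:=\nu_v-\nu_w
\]
on $\Z^3$. Since $\one\in\Gamma$ and $v-w\in P$, equation~\eqref{eq:periodic} shows that it descends to the lattice points. Extend it to $P$ so that it is affine on each tile. Then $\phi_{v,w}(x)$ is continuous in $(v,w,x)$, and $\phi_{v,w}(x)-\langle v-w,x\rangle$ is $\Gamma$-periodic in $x$. So there is a constant $C$ such that
\begin{equation}\label{eq:linear}
|\phi_{v,w}(x)-\langle v-w,x\rangle|\leq C\qquad\text{for all } v,w\in\Sigma \text{ and } x\in P.
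\end{equation}

Stability implies that these functions have no local maxima, in the following sense.

\begin{Lemma}\label{lem:ascent}
If $v\neq w$, then every lattice point is the start of an infinite edge path along which $\phi_{v,w}$ is non-decreasing and tends to $+\infty$.
\end{Lemma}

\begin{proof}
Write $\phi:=\phi_{v,w}$. Call an edge path \emph{ascending} if $\phi$ is non-decreasing along it; edges may be traversed in either direction. Call a lattice point $x$ a \emph{summit} if no ascending path from $x$ reaches a value larger than $\phi(x)$. By~\eqref{eq:periodic} the set of summits is $\Gamma$-invariant, so it defines a subset $S\subset\Z^3/\Gamma=\Irr(G)$. Along an edge from a summit to a non-summit, $\phi$ strictly decreases. Combining this with~\eqref{eq:arrow} gives two conclusions.
\begin{itemize}
\item If $x\in S$ and $x+e_i\notin S$, then $\nu_w(x+e_i)-\nu_w(x)>\nu_v(x+e_i)-\nu_v(x)\geq0$, and so $B_{x,i}(p_w)=0$.
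\item If $x\notin S$ and $x+e_i\in S$, then $\nu_v(x+e_i)-\nu_v(x)>\nu_w(x+e_i)-\nu_w(x)\geq0$, and so $B_{x,i}(p_v)=0$.
\end{itemize}
Thus $S$ is closed for the stable constellation $p_w$, and its complement $S^c$ is closed for the stable constellation $p_v$. Since $\theta(S)+\theta(S^c)=0$, one of the two sets is empty. By~\eqref{eq:linear}, $\phi$ is not constant. Hence some edge has a strictly lower endpoint, which is not a summit. Therefore $S=\emptyset$.

There are only finitely many lattice points modulo $\Gamma$. So for some $\varepsilon>0$, every lattice point is the start of an ascending path which gains at least $\varepsilon$. Concatenating such paths proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:connected}]
Changing $u'$ by an element of $\Gamma$, we may assume that $m=u'-u$. Then $z^m$ has a pole along $D_v$ if and only if $\nu_v(u')<\nu_v(u)$. Suppose that the subgraph spanned by these vertices is disconnected. The corners of $\Sigma$ are pairwise adjacent, so some component $K$ contains no corner and therefore consists of interior vertices. Fix a vertex $w\in K$.

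Let $\gamma$ be the boundary of the sum of all triangles, positively oriented, which have a vertex in $K$. Edges with an endpoint in $K$ cancel in this boundary. Thus $\gamma$ is a $1$-cycle with winding number one about $w$, whose vertices are adjacent to $K$ but do not belong to $K$. At these vertices, and hence at every point $v$ of $\gamma$, we have $\nu_v(u')\geq\nu_v(u)$. Since $\nu_w(u')<\nu_w(u)$, it follows that
\begin{equation}\label{eq:above}
\phi_{v,w}(u')>\phi_{v,w}(u)\qquad\text{for all } v\in\gamma .
\end{equation}
We use this to construct a continuous branch of $\arg(v-w)$ on $\gamma$, which contradicts the winding number being one.

For $v\in\gamma$ consider the open set
\[
W_v:=\{x\in P : \phi_{v,w}(x)>\phi_{v,w}(u)\}.
\]
It contains $u'$ by~\eqref{eq:above}, and it contains the half-plane $H_v:=\{x : \langle v-w,x-u\rangle>2C\}$ by~\eqref{eq:linear}. Fix $t>0$ so large that $x_v:=u+t(v-w)$ lies in $H_v$ for all $v\in\gamma$. Lemma~\ref{lem:ascent} has two consequences.
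\begin{enumerate}
\item[(i)] \emph{There is a path in $W_v$ from $u'$ to $x_v$.} Indeed, the ascending path from $u'$ stays in $W_v$ and, by~\eqref{eq:linear}, eventually enters the convex set $H_v$.
\item[(ii)] \emph{Every loop in $W_v$ has winding number zero about $u$.} Indeed, the lemma applied to $\phi_{w,v}=-\phi_{v,w}$ gives an unbounded path which starts at $u$ and avoids $W_v$.
\end{enumerate}
Fix a value of $\arg(u'-u)$, and continue $\arg(x-u)$ along a path as in (i). At the endpoint we obtain a value $\kappa(v)$ of $\arg(x_v-u)=\arg(v-w)$. By (ii) it does not depend on the path.

Finally, let $v'\in\gamma$ be close to $v$. By compactness the path used for $v$, followed by the short segment from $x_v$ to $x_{v'}$, lies in $W_{v'}$. So $\kappa(v')-\kappa(v)$ is the small angle which this segment subtends at $u$. Hence $\kappa$ is a continuous branch of $\arg(v-w)$ on $\gamma$, the desired contradiction.
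\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
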